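# Quadrature domains and a Riemann mapping theorem in several complex variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth bounded pseudoconvex domain in $\mathbb C^n$ that satisfies Condition R will be shown to be biholomorphic to a one-point quadrature domain, by a map arbitrarily $C^\infty$ close to the identity. The map can be chosen instead so that the average of a holomorphic function over the image equals its average over a fixed finite set. The main step is to solve the holomorphic Jacobian equation smoothly up to the boundary. Finally, we construct a smooth bounded pseudoconvex domain that no Lipschitz biholomorphic map can send onto a quadrature domain.

## 1. Introduction

In this paper, we prove a Riemann mapping theorem in several complex variables in which quadrature domains take the place of the unit disc. In the plane, such a theorem is due to Gustafsson [17], who mapped finitely connected domains conformally onto the quadrature domains of Aharonov and Shapiro [1]. Bell [5, Theorem 1.8] used the Bergman kernel to make the map $C^\infty$ close to the identity when the boundary is smooth, and in [6] he proposed carrying this over to $\mathbb C^n$. Haridas and Verma [20] did so for certain products with a planar factor, for complete Hartogs domains in $\mathbb C^2$, and for complex ellipsoids. Legg [23] proved that smooth bounded convex domains are biholomorphic to quadrature domains. As far as we know, the problem has remained open even for strictly pseudoconvex domains. We shall solve it for all pseudoconvex domains that satisfy Condition R, and we shall show that the statement is false for smooth pseudoconvex domains in general.

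Throughout, $n\ge2$, and $H^2(D)$ denotes the Bergman space of square integrable holomorphic functions on $D$. A domain $D\subset\mathbb C^n$ of finite volume is a *quadrature domain* if there is an identity
$$\int_D h\,dV=\sum_{j=1}^N\sum_{|\alpha|\le r}c_{j\alpha}\,\partial^\alpha h(a_j),\qquad h\in H^2(D),\tag{1.1}$$
with fixed nodes $a_j\in D$ and fixed constants $c_{j\alpha}$. It is a *one-point* quadrature domain if one node suffices.

Let $K(z,w)$ be the Bergman kernel of a bounded domain $\Omega$. The *Bergman span at $a$* is the linear span of the functions $\partial_{\bar w}^\alpha K(\cdot,w)|_{w=a}$, and the *Bergman span* is the sum of these spaces over $a\in\Omega$. If $f$ is biholomorphic on $\Omega$, then $f(\Omega)$ is a quadrature domain exactly when the Jacobian $Jf=\det Df$ belongs to the Bergman span (see §2).

We must therefore find a one-to-one map with a prescribed Jacobian. In the plane this amounts to taking an antiderivative, and in [20] the special shape of the domains allows one to integrate in a single variable. Our first theorem solves the equation on every smooth bounded pseudoconvex domain. Let $A^\infty(\Omega)$ be the space of holomorphic functions in $C^\infty(\overline\Omega)$, let $\|\cdot\|_s$ be the $L^2$ Sobolev norm of order $s$, and write $dz=dz_1\wedge\dots\wedge dz_n$.

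**Theorem 1.1.** *Suppose that $\Omega$ is a smooth bounded pseudoconvex domain in $\mathbb C^n$ and that $s\ge n+2$ is an integer. There are constants $\epsilon,C>0$ with the following property. If $u\in A^\infty(\Omega)$, if $u\,dz$ is exact, and if $\|u-1\|_s<\epsilon$, then there is a biholomorphic map $f$ on $\Omega$, with components in $A^\infty(\Omega)$, such that*
$$Jf=u\qquad\text{and}\qquad\|f-\mathrm{id}\|_s\le C\|u-1\|_s.$$

Exactness is necessary, because $Jf\,dz=d(f_1\,df_2\wedge\dots\wedge df_n)$. Theorem 1.1 is a holomorphic counterpart of the theorems of Moser [24] and Dacorogna and Moser [13]. Moser's flow has been used in the holomorphic setting before, for instance in [15], but at the price of shrinking the domain. We cannot shrink $\Omega$, since that would change its Bergman kernel. We shall instead solve the linearized equation with a gain of one full derivative, although the $\bar\partial$-problem may gain nothing on these domains.

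Recall that $\Omega$ satisfies *Condition R* if its Bergman projection $P$ preserves $C^\infty(\overline\Omega)$. This holds for strictly pseudoconvex domains, for pseudoconvex domains of finite type [10], and for domains with a defining function that is plurisubharmonic on the boundary [7], which include the convex ones.

**Theorem 1.2.** *Suppose that $\Omega$ is a smooth bounded pseudoconvex domain in $\mathbb C^n$ that satisfies Condition R, and let $a\in\Omega$. There are biholomorphic maps $f$, fixing $a$ and arbitrarily close to the identity in $C^\infty(\overline\Omega)$, such that $f(\Omega)$ is a one-point quadrature domain with node $a$.*

No topological assumption is made on $\Omega$. In particular, every smooth bounded strictly pseudoconvex domain has a smooth quadrature domain as a biholomorphic model. The same proof gives an exact criterion that does not mention Condition R.

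**Theorem 1.3.** *Suppose that $\Omega$ is a smooth bounded pseudoconvex domain in $\mathbb C^n$. The identity is a limit in $C^\infty(\overline\Omega)$ of biholomorphic maps onto quadrature domains if and only if the function $1$ is a limit in $A^\infty(\Omega)$ of members of the Bergman span.*

The identity (1.1) furnished by Theorem 1.2 involves high derivatives and complex coefficients. If more nodes are allowed, it can be replaced by a plain mean value property.

**Theorem 1.4.** *Suppose that $\Omega$ is a smooth bounded pseudoconvex domain in $\mathbb C^n$ that satisfies Condition R, and let a $C^\infty(\overline\Omega)$ neighborhood of the identity be given. For every sufficiently large $N$, there are a biholomorphic map $f$ in this neighborhood and distinct points $a_1,\dots,a_N$ in $D=f(\Omega)$ such that*
$$\frac1{\operatorname{vol}D}\int_Dh\,dV=\frac1N\sum_{j=1}^Nh(a_j),\qquad h\in H^2(D).$$

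In the plane, the classical Riemann mapping theorem is the case $N=1$. This case forces $Jf$ to be a multiple of some $K(\cdot,a)$, and so it cannot always be achieved. For example, $K(\cdot,a)\,dz$ is never exact on a bounded Reinhardt domain whose closure avoids the coordinate hyperplanes. It can be achieved on an open set of domains, however.

**Theorem 1.5.** *Every domain sufficiently $C^\infty$ close to the unit ball is biholomorphic, by a map smooth up to the boundary, to a strongly convex domain $D$ such that $\int_Dh\,dV=(\operatorname{vol}D)\,h(0)$ for all $h\in H^2(D)$.*

Bell [6] conjectured that domains with this mean value property come from circular domains, and Haridas and Janardhanan [19] found a counterexample. Burns, Shnider, and Wells [8] proved that there are domains arbitrarily close to the ball with no automorphism but the identity. Theorem 1.5 therefore yields smooth strongly convex counterexamples with no symmetry at all.

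Our last theorem shows that Condition R cannot simply be deleted from Theorems 1.2 and 1.4.

**Theorem 1.6.** *For each $p>2$, there is a smooth bounded pseudoconvex domain in $\mathbb C^2$ whose Bergman span contains no nonzero function in $L^p$. No biholomorphic map of this domain onto a quadrature domain has its Jacobian in $L^p$. In particular, no such map is Lipschitz.*

The domain is a small perturbation of a worm domain of Diederich and Fornæss [14]. We do not know whether it can be mapped onto a quadrature domain by a map that is irregular at the boundary.

Theorems 1.1–1.5 are proved in §3, and Theorem 1.6 is proved in §4.

## 2. Preliminaries

Let $\Omega$ be a smooth bounded pseudoconvex domain. All Sobolev orders will be integers. We write $W^s$ for the Sobolev space on $\Omega$, and $A^s$ for its subspace of holomorphic functions or maps. If $s\ge n+1$, then $W^s\subset C(\overline\Omega)$, and the standard product estimate
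$$\|gh\|_s\le C_s\big(\|g\|_{L^\infty}\|h\|_s+\|g\|_s\|h\|_{L^\infty}\big)\tag{2.1}$$
makes $W^s$ a Banach algebra. A map that is $C^1$ close to the identity is a diffeomorphism of $\overline\Omega$ onto its image.

We need three known results.

- For each $m$, there is a linear operator $S$ on $\bar\partial$-closed $(p,q)$-forms, $q\ge1$, such that $\bar\partial S\alpha=\alpha$ and $\|S\alpha\|_k\le C\|\alpha\|_k$ for $0\le k\le m$. This is Kohn's theorem [22] (see [11, §6.1]).
- The space $A^\infty$ is dense in each $A^s$ (see [9] and [11, §6.1]).
- An exact form $\alpha$ that is smooth on $\overline\Omega$ has a primitive $\beta$, depending linearly on $\alpha$, with $\|\beta\|_k\le C_k\|\alpha\|_k$ for all $k$. This is Hodge theory on a manifold with boundary [25].

Let $E^s$ be the set of $g\in A^s$ such that $g\,dz$ is exact. It is the kernel of a continuous period map $\Pi$ with values in the finite dimensional space $H^n(\Omega,\mathbb C)$. Note that
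$$\text{if a subspace }\mathcal S\subset A^s\text{ has }1\text{ in its closure, then so does }\mathcal S\cap E^s.\tag{2.2}$$
Indeed, let $\Gamma:\Pi(\mathcal S)\to\mathcal S$ be a linear right inverse of $\Pi$. If $v\in\mathcal S$ tends to $1$, then so does $v-\Gamma\Pi v\in\mathcal S\cap E^s$.

Suppose that $f:\Omega\to D$ is biholomorphic, that $D$ has finite volume, and that $u=Jf$. The map $h\mapsto u\cdot(h\circ f)$ is unitary from $H^2(D)$ onto $H^2(\Omega)$, and
$$\int_Dh\,dV=\langle u\cdot(h\circ f),u\rangle_\Omega.\tag{2.3}$$
Members of the Bergman span are exactly the functions that represent finite combinations of derivatives at points. Thus $D$ is a quadrature domain if and only if $u$ is in the Bergman span, and $f(a)$ is the only node if $u$ is in the span at $a$. This criterion is from [6].

The next lemma is due to Bell [3], [6]. We recall the proof in the form we need.

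**Lemma 2.1.** *If $\Omega$ satisfies Condition R, then $w\mapsto K(\cdot,w)$ is an antiholomorphic map of $\Omega$ into $A^s$, and the Bergman span at any point $a$ is dense in $A^s$, for every $s$.*

*Proof.* The closed graph theorem gives an $m$ such that $\|P\psi\|_s\le C\|\psi\|_m$. Since $K(\cdot,w)$ is the projection of a radial bump function centered at $w$, the first claim follows. If a continuous functional $\Lambda$ annihilates the span at $a$, then $\Lambda(K(\cdot,w))\equiv0$, and so $\Lambda$ annihilates $P(C_0^\infty(\Omega))$. By [4], each function in $A^\infty$ is the projection of a smooth function vanishing to order $m$ on the boundary. Such a function is a limit in $W^m$ of functions in $C_0^\infty(\Omega)$. Hence $\Lambda$ vanishes on $A^\infty$, and therefore on $A^s$. ∎

Finally, for holomorphic maps $F$ and $h$, write
$$J(F+h)=JF+L_Fh+Q_F(h),$$
where $L_Fh$ is the part that is linear in $h$. Each term of $Q_F(h)$ is a product of $n$ first derivatives of components of $F$ and $h$, at least two of which come from $h$. We have
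$$L_Fh\,dz=d\sum_j(-1)^{j-1}h_j\,dF_1\wedge\dots\wedge\widehat{dF_j}\wedge\dots\wedge dF_n.$$
It follows that $Q_F(h)\,dz$ is exact. If $JF$ has no zeros and $h=DF\cdot V/JF$ for a holomorphic vector field $V$, then the sum above is the contraction $\iota_Vdz$. Hence
$$L_F(DF\cdot V/JF)=\operatorname{div}V.\tag{2.4}$$

## 3. Proofs of the theorems

We begin with the linear problem.

**Lemma 3.1.** *Suppose that $\Omega$ is a smooth bounded pseudoconvex domain. For each $m$, there is a linear operator $T$ from $E^0$ to holomorphic vector fields such that*
$$\operatorname{div}Tg=g\qquad\text{and}\qquad\|Tg\|_{s+1}\le C\|g\|_s\quad\text{for }0\le s\le m.$$

*Proof.* Let $\omega=g\,dz$, and write $\beta^{(q)}$ for the part of type $(n-1-q,q)$ of an $(n-1)$-form $\beta$. We first find $\beta$, linear in $g$, such that
$$d\beta=\omega\qquad\text{and}\qquad\|\beta^{(q)}\|_{s+1+q}\le C\|g\|_s.\tag{3.1}$$
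The $q$ extra derivatives will pay for the later removal of $\beta^{(q)}$.

Let $X$ be a smooth real vector field on $\mathbb C^n$ with compact support that points strictly into $\Omega$ along $b\Omega$, and let $\varphi_t$ be its flow. Cartan's formula gives
$$\omega-\varphi_1^*\omega=d\beta_0,\qquad\beta_0=-\int_0^1\varphi_t^*(\iota_X\omega)\,dt.$$
Since $\varphi_1(\overline\Omega)$ is compact in $\Omega$, the form $\varphi_1^*\omega$ is smooth and exact on $\overline\Omega$, and each of its Sobolev norms is bounded by a multiple of $\|g\|_0$. Hodge theory gives it a primitive $\beta_1$ with the same bounds. We put $\beta=\beta_0+\beta_1$, and it remains to estimate $\beta_0$.

The form $\iota_X\omega$ has type $(n-1,0)$, and $\bar\partial\varphi_t$ vanishes at $t=0$. Hence the coefficients of $\beta_0^{(q)}$ have the form
$$\int_0^1t^q\,c(t,z)\,g(\varphi_t(z))\,dt,$$
with $c$ smooth on $[0,1]\times\overline\Omega$. Their derivatives of order at most $s+1+q$ are bounded by a multiple of
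$$I(z)=\int_0^1t^q\,G(\varphi_t(z))\,dt,\qquad G=\sum_{|\alpha|\le s+1+q}|\partial^\alpha g|.$$
If $\delta$ is the distance to the boundary, the Cauchy estimates give $\|\delta^{q+1}G\|_0\le C\|g\|_s$.

On $\varphi_1(\overline\Omega)$ we have $I\le C\|g\|_0$. The other points of $\Omega$ are of the form $\varphi_x(\zeta)$ with $\zeta\in b\Omega$ and $0<x<1$. The map $(\zeta,y)\mapsto\varphi_y(\zeta)$ is a diffeomorphism of $b\Omega\times[0,2]$ onto a collar in which $\delta$ is comparable to $y$, and
$$I(\varphi_x(\zeta))\le\int_x^2y^q\,G(\varphi_y(\zeta))\,dy.$$
Hardy's inequality $\int_0^\infty(\int_x^\infty F)^2dx\le4\int_0^\infty y^2F^2dy$ now yields $\|I\|_0\le C\|g\|_s$. This proves (3.1).

Suppose that $\beta$ satisfies (3.1), that $q\ge1$, and that $\beta^{(r)}=0$ for $r>q$. Comparing types in $d\beta=\omega$ shows that $\bar\partial\beta^{(q)}=0$. Let $\eta=S\beta^{(q)}$, where $S$ is Kohn's operator for orders up to $m+n$, and replace $\beta$ by $\beta-d\eta$. This removes $\beta^{(q)}$ and changes $\beta^{(q-1)}$ by $-\partial\eta$. Since
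$$\|\partial\eta\|_{s+q}\le C\|\beta^{(q)}\|_{s+q+1}\le C\|g\|_s,$$
the new form still satisfies (3.1). Doing this for $q=n-1,\dots,1$ leaves a form of type $(n-1,0)$ with $\bar\partial\beta=0$ and $\partial\beta=\omega$. We define $Tg$ by $\beta=\iota_{Tg}dz$. ∎

**Proof of Theorem 1.1.** For $F\in A^\infty$ with $JF\ne0$ on $\overline\Omega$, let $R_Fv=DF\cdot Tv/JF$. By (2.4), the map $F+R_Fv$ has Jacobian $u$ if $v$ is a fixed point of
$$\Phi_F(v)=u-JF-Q_F(R_Fv).$$
Note that $\Phi_F$ maps $E^k$ into itself when $k\ge n+1$ and $T$ is bounded at order $k$.

First take $F=\mathrm{id}$. Lemma 3.1 and (2.1) show that, for small $v,v'\in E^s$,
$$\|\Phi_F(v)-\Phi_F(v')\|_s\le C(\|v\|_s+\|v'\|_s)\|v-v'\|_s.$$
If $\epsilon$ is small, $\Phi_F$ is therefore a contraction of the ball of radius $2\|u-1\|_s$ in $E^s$. We obtain a solution $f\in A^{s+1}$ with $\|f-\mathrm{id}\|_{s+1}\le C\|u-1\|_s$. We may also assume that $u$ has no zeros on $\overline\Omega$.

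Because $T$ depends on the order, smoothness requires a further argument. We claim that, *for $m\ge n+2$, every solution $f\in A^{m+1}$ of $Jf=u$ is a limit in $W^m$ of solutions in $A^{m+2}$.*

Choose $T$ for orders up to $m+1$, and let $F\in A^\infty$ tend to $f$ in $W^{m+1}$. Below, $C$ is independent of $F$, while $C_F$ may depend on $F$. The number $e=\|u-JF\|_{m-1}$ tends to zero, and $DF/JF$ stays bounded in $W^m$. Hence
$$\|R_Fv\|_m\le C\|v\|_{m-1}.$$
As before, when $F$ is close to $f$, the map $\Phi_F$ is a contraction of the ball of radius $2e$ in $E^{m-1}$. The iterates $v_0=0$, $v_{k+1}=\Phi_F(v_k)$ lie in $E^{m+1}$ and converge in $W^{m-1}$ to a fixed point $v$.

Put $h_k=R_Fv_k$. Then $\|Dh_k\|_{L^\infty}\le Ce$, and (2.1) gives
$$\|h_k\|_{m+2}\le C\|v_k\|_{m+1}+C_F,\qquad\|Q_F(h_k)\|_{m+1}\le Ce\,\|h_k\|_{m+2}+C_F.$$
Here the high norms of $F$ are multiplied only by sup norms of $Tv_k$ and $Dh_k$, and so they enter only in $C_F$. Thus
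$$\|v_{k+1}\|_{m+1}\le Ce\,\|v_k\|_{m+1}+C_F.$$
Once $Ce\le\frac12$, the iterates are bounded in $W^{m+1}$, and so $v\in W^{m+1}$. The solution $F+R_Fv$ then lies in $A^{m+2}$, and its distance from $f$ in $W^m$ is at most $\|F-f\|_m+Ce$. The claim is proved.

We may assume that $u\not\equiv1$. Apply the claim for $m=s,s+1,\dots$, making a change of size at most $2^{-m}\|u-1\|_s$ in $W^m$ at step $m$. The solutions converge in every Sobolev norm to a solution in $A^\infty$ that satisfies the stated estimate. Since $W^s\subset C^1(\overline\Omega)$, it is biholomorphic if $\epsilon$ is small. ∎

**Proof of Theorems 1.2 and 1.3.** Let $\mathcal S$ be a subspace of $A^\infty$ that is contained in the Bergman span and has $1$ in its closure. Given $s\ge n+2$, (2.2) provides $u\in\mathcal S\cap E^s$ arbitrarily close to $1$ in $W^s$. Theorem 1.1 gives a biholomorphic map $f$ with $Jf=u$, arbitrarily close to the identity in $W^s$, and $f(\Omega)$ is a quadrature domain by (2.3). Since $s$ is arbitrary, this proves sufficiency in Theorem 1.3. Necessity follows by taking Jacobians.

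Under Condition R, Lemma 2.1 allows us to take $\mathcal S$ to be the span at $a$. Then $f(a)$ is the only node, and a small translation makes $f(a)=a$. ∎

**Proof of Theorem 1.4.** The transformation formula for the Bergman projection shows that the image of $\Omega$ in Theorem 1.2 again satisfies Condition R. We may therefore assume that $\Omega$ is itself a one-point quadrature domain with node $a$. Let $\ell(h)$ denote the right side of its identity (1.1), and let $v_0=\operatorname{vol}\Omega$.

We first represent $\ell$ by a positive measure, as Gustafsson, Sakai, and Shapiro [18] did for harmonic functions. We claim that there is a compact set $L\subset\Omega$ such that $\operatorname{Re}\ell(h)\ge0$ whenever $h$ is holomorphic on $\Omega$ and $\operatorname{Re}h\ge0$ on $L$. Otherwise there are functions $h_k$ with $\operatorname{Re}\ell(h_k)<0$ whose real parts are nonnegative on an exhausting sequence of subdomains. They are not imaginary constants, so we may normalize them by $h_k(a)=1$. A subsequence converges to a function $h$ with $\operatorname{Re}h>0$ and $\operatorname{Re}\ell(h)\le0$. The functions $h/(1+\epsilon h)$ are bounded and have positive real part. Applying the quadrature identity to them and using Fatou's lemma gives $0<\int\operatorname{Re}h\,dV\le\operatorname{Re}\ell(h)$, a contradiction.

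The positive functional $\operatorname{Re}h|_L\mapsto\operatorname{Re}\ell(h)$ extends, by the Hahn–Banach theorem, to a positive measure on $L$. Convolving with a small radial bump function gives a compactly supported measure $\mu_0\ge0$ with smooth density that represents $\ell$. In other words,
$$\int K(\cdot,w)\,d\mu_0(w)=1.$$

Fix $s\ge n+2$. Let $X_1,\dots,X_m$ be smooth real vector fields with compact support in $\Omega$, to be chosen, and let $\Psi_t(w)=w+\sum t_iX_i(w)$. For a positive measure $\mu$ on the support of $\mu_0$, define
$$G_\mu(u,t,\rho,\tau)=u-(1+\rho)\int\frac{K(\cdot,\Psi_t(w))}{\overline{u(\Psi_t(w))}}\,d\mu(w)-i\tau.$$
This maps a neighborhood of $(1,0,0,0)$ in $E^s\times\mathbb R^m\times\mathbb R\times\mathbb R$ smoothly into $A^s$, regarded as a real Hilbert space. The map $G_{\mu_0}$ vanishes at $(1,0,0,0)$, and its derivative there is
$$(v,t,\rho,\tau)\longmapsto v+\int K(\cdot,w)\overline{v(w)}\,d\mu_0(w)-\sum t_iy_{X_i}-\rho-i\tau,$$
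where $y_X=\int X_wK(\cdot,w)\,d\mu_0(w)$. The part that acts on $v$ is a compact perturbation of the inclusion $E^s\to A^s$. It therefore has closed range of finite codimension.

The real span of $1$, $i$, and all the $y_X$ is dense in $A^s$. To see this, suppose that $\Lambda$ is a continuous complex linear functional whose real part annihilates them, and let $k(w)=\Lambda(K(\cdot,w))$. Then $\int X(\operatorname{Re}k)\,d\mu_0=0$ for all $X$, so $\operatorname{Re}k$ is constant on an open set. Since $k$ is antiholomorphic, it is constant. But $\int k\,d\mu_0=\Lambda(1)=0$. Hence $k=0$, and $\Lambda=0$ by Lemma 2.1. We may thus choose finitely many $X_i$ so that the derivative is onto.

Choose measures $\mu_N=(v_0/N)\sum_{j=1}^N\delta_{w_j}$, with distinct atoms in the support of $\mu_0$, that converge weakly to $\mu_0$. The integrand in $G_\mu$ and its first derivatives are bounded Lipschitz functions of $w$ with values in $A^s$. This holds uniformly near $(1,0,0,0)$, by Lemma 2.1 and the Cauchy estimates. Hence $G_{\mu_N}\to G_{\mu_0}$ in $C^1$ on a fixed neighborhood of that point. By the inverse function theorem, for all large $N$ the map $G_{\mu_N}$ has a zero, and these zeros may be chosen to tend to $(1,0,0,0)$.

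At such a zero, with $b_j=\Psi_t(w_j)$, we have
$$u=\frac{(1+\rho)v_0}{N}\sum_{j=1}^N\frac{K(\cdot,b_j)}{\overline{u(b_j)}}+i\tau.$$
Taking the inner product of $u$ with both sides gives $\|u\|_0^2=(1+\rho)v_0-i\tau\int u\,dV$. Since $u$ is close to $1$, this forces $\tau=0$. Now $u\in A^\infty\cap E^s$, and Theorem 1.1 gives a biholomorphic map $f$, close to the identity, with $Jf=u$. By (2.3),
$$\int_{f(\Omega)}h\,dV=\frac{(1+\rho)v_0}{N}\sum_{j=1}^Nh(f(b_j)).$$
Taking $h=1$ identifies the constant, and the points $a_j=f(b_j)$ are distinct. ∎

**Proof of Theorem 1.5.** Fix $s\ge n+3$. On a domain $\Omega$ close to the ball, every holomorphic $n$-form is exact, and we may take
$$Tg(z)=z\int_0^1t^{n-1}g(tz)\,dt.$$
The estimate in Lemma 3.1, with the radial flow and $q=0$, bounds this operator from $A^s$ to $A^{s+1}$ uniformly in $\Omega$. The constant in (2.1) is also uniform. So, therefore, are the constants in Theorem 1.1, which were fixed in the first step of its proof.

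Greene and Krantz [16] proved that the Bergman kernel of a strictly pseudoconvex domain, away from the boundary diagonal, depends continuously on the domain in the $C^\infty$ topology. On the ball, $K(\cdot,0)$ is constant. Hence, for $u=K(\cdot,0)/K(0,0)$, the norm $\|u-1\|_s$ tends to zero as $\Omega$ tends to the ball. Solve $Jf=u$ and normalize by $f(0)=0$. The image is $C^2$ close to the ball, and so is strongly convex. It has the mean value property by (2.3). ∎

## 4. The worm domain

In this section, we prove Theorem 1.6. The reduction to one variable and the limiting model come from Kiselman [21] and Barrett [2]. The plan of combining an a priori estimate with Barrett's scaling is that of Christ [12], who proved that Condition R fails on the worm. We need more than this, since no finite combination of kernel functions can be allowed to cancel the singularities. That will be arranged by perturbing the domain.

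Given $p>2$, choose $b$ so large that $\kappa=\pi/(2b)<1-2/p$, and fix $\gamma$ with
$$\kappa<\gamma<\min(2\kappa,\,1-2/p).$$
Let $\chi\ge0$ be a smooth even convex function that vanishes exactly on $[-b,b]$. With $t=\log|z_2|^2$, the worm is
$$W=\{(z_1,z_2):z_2\ne0,\ |z_1-e^{it}|^2<1-\chi(t)\}.$$
It is smooth, bounded, and pseudoconvex, and it is strictly pseudoconvex at boundary points where $z_1\ne0$ (see [14] and [11, §6.4]).

On $W$ we write $z_1=e^w$, where $w=x+iy$ and $|y-t|<\pi/2$. The defining inequality becomes
$$2\cos(y-t)-e^{-x}\chi(t)>e^x.$$
The left side is concave in $t$, so for fixed $w$ the solutions form an interval $I(w)$. The set $\Sigma$ where $I(w)$ is nonempty is a domain contained in a horizontal half-strip.

Let $\Delta$ be a small disc about $\log\sqrt2$. There the right endpoint of $I(w)$ is the real analytic function $t_+(w)=y+\arccos(e^x/2)$. Let $\Theta$ be the set of real $C^\infty$ functions supported in $\overline\Delta$ whose $C^2$ norm is less than a small constant. It is an open subset of a Fréchet space. For $\theta\in\Theta$, let $W_\theta$ be the domain obtained by moving this endpoint to $t_++\theta$. Only strictly pseudoconvex points are moved, so $W_\theta$ is smooth and pseudoconvex. We shall show that $W_\theta$ has the required property for all $\theta$ outside a meager set.

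A holomorphic function on $W_\theta$ has an expansion $h=\sum_{j\in\mathbb Z}e^{-w}h_j(w)z_2^j$, and
$$\|h\|_0^2=\sum_j\int_\Sigma|h_j|^2\lambda_j\,dA,\qquad\lambda_j(w)=\pi\int_{I(w)}e^{(j+1)t}\,dt,$$
where $I(w)$ now denotes the perturbed interval. For the moment, fix $j$ and $\theta$. Write $\lambda=\lambda_j$, extended by zero outside $\Sigma$, and let $H$ be the space of holomorphic functions in $L^2(\Sigma,\lambda\,dA)$. For $U\in H$, put
$$N(U,x)^2=\int_{|\operatorname{Re}w-x|\le1}|U|^2\lambda\,dA.$$
We say that $U$ *decays* if $N(U,x)=O(e^{\gamma x})$. If $h\in L^p(W_\theta)$, then every $h_j$ decays. Indeed, the part of $W_\theta$ where $|\operatorname{Re}w-x|\le1$ has volume $O(e^{2x})$, and Hölder's inequality applies.

For $\nu\in L^2$ with compact support in $\Sigma$, define $B\nu\in H$ by
$$\int g\,\overline{B\nu}\,\lambda\,dA=\int g\,\bar\nu\,dA,\qquad g\in H.\tag{4.1}$$

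As $x\to-\infty$, the function $\lambda(x+iy)$ converges uniformly in $y$ to
$$\lambda^0(y)=\pi\int_{|t|<b,\ |t-y|<\pi/2}e^{(j+1)t}\,dt.$$
Its support converges to $[-\beta,\beta]$, where $\beta=b+\pi/2$. The weight $\lambda^0$ is positive on the strip $\Sigma_0=\{|y|<\beta\}$, and
$$m(\sigma):=\int e^{-2i\sigma y}\lambda^0(y)\,dy=\pi\,\frac{\sin\pi\sigma}{\sigma}\int_{-b}^be^{(j+1-2i\sigma)t}\,dt.$$
All zeros of $m$ have real part in $\mathbb Z\cup\kappa\mathbb Z$, so none lies on the line $\operatorname{Re}\sigma=\gamma$. One zero is $\sigma_j=\kappa-i(j+1)/2$.

We shall pass to the limit in the following way. Suppose that $s_k\to-\infty$, that $\lambda^k(w)=\lambda(w+s_k)$, and that $V_k$ is holomorphic on $\Sigma-s_k$, with local norms $N(V_k,x)\le Ce^{\gamma x}$ with respect to $\lambda^k$. A subsequence converges on compact subsets of $\Sigma_0$ to a function $V$ with the same bounds. If $g$ is entire and has Gaussian decay on horizontal strips, then
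$$\lim\int g\,\overline{V_k}\,\lambda^k\,dA=\int_{\Sigma_0}g\,\overline V\lambda^0\,dA=\int_{\mathbb R}\Big(\int g(x+2iy)\lambda^0(y)\,dy\Big)\overline{V(x)}\,dx.\tag{4.2}$$
The first equality holds because thin neighborhoods of the lines $y=\pm\beta$ contribute little, by the Schwarz inequality. The second comes from shifting the contour in $x$ for each fixed $y$.

**Lemma 4.1.** *There is a constant $C$ with the following property. Suppose that $x_0\le0$, that $\nu$ is supported in $\{\operatorname{Re}w\ge x_0\}$, and that $\int|\nu|^2\lambda^{-1}dA\le1$. If $B\nu$ decays, then $N(B\nu,x)\le Ce^{\gamma(x-x_0)}$ for all $x$.*

*Proof.* Otherwise there are $\nu_k$ and $x_k$ as in the statement such that, with $U_k=B\nu_k$, the finite numbers
$$M_k=\sup_xe^{-\gamma(x-x_k)}N(U_k,x)$$
tend to infinity. Choose $s_k$ where at least half of the supremum is attained. Since $\|U_k\|_H\le1$, we have $d_k=x_k-s_k\to\infty$. Let
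$$V_k(w)=U_k(w+s_k)/N(U_k,s_k).$$
Then $N(V_k,0)=1$ and $N(V_k,x)\le2e^{\gamma x}$. For large $k$, we also have $N(U_k,s_k)\ge e^{-\gamma d_k}$, and the translate of $\nu_k$ is supported in $\{\operatorname{Re}w\ge d_k\}$. Hence (4.1) shows that
$$\int g_k\overline{V_k}\,\lambda^k\,dA\to0\tag{4.3}$$
whenever $g_k$ is holomorphic on $\Sigma-s_k$ and $N(g_k,x)\le Ce^{-x^2/2}$.

Let $V$ be a limit of the $V_k$. Take $g_k=e^{-(w-a)^2}$ with $a$ real. Then (4.2) and (4.3) give
$$\int q(x-a)\overline{V(x)}\,dx=0,\qquad q(x)=\int e^{-(x+2iy)^2}\lambda^0(y)\,dy.$$
Now $\int q(x)e^{\sigma x}dx=\sqrt\pi\,e^{\sigma^2/4}m(\sigma)$, so the Fourier transform of $e^{\gamma x}q(x)$ has no real zeros. The bounded function $e^{-\gamma x}\overline{V(x)}$ annihilates all translates of $e^{\gamma x}q(x)$. By Wiener's theorem, $V=0$.

A subsequence of the measures $|V_k|^2\lambda^kdA$ converges, against compactly supported continuous functions, to a measure $\mu$. It is supported on the lines $y=\pm\beta$ because $V=0$, and it is nonzero because $N(V_k,0)=1$. Apply (4.3) to
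$$g_k=e^{-w^2}\,\frac{V_k(w)-V_k(w_0)}{w-w_0}\quad\text{if }w_0\in\Sigma_0,\qquad g_k=e^{-w^2}\,\frac{V_k(w)}{w-w_0}\quad\text{if }|\operatorname{Im}w_0|>\beta.$$
In the first case, $V_k\to0$ uniformly near $w_0$. In both cases we obtain
$$\int\frac{e^{-w^2}}{w-w_0}\,d\mu(w)=0.$$
The Cauchy transform of the finite measure $e^{-w^2}\mu$ thus vanishes almost everywhere. Hence $\mu=0$, a contradiction. ∎

**Lemma 4.2.** *Every compact subset of $\Sigma$ is contained in a domain $L\Subset\Sigma$ that carries a nonzero holomorphic function $\psi\in L^2(L)$ with the following property: if $\nu\in L^2(L)$ and $B\nu$ decays, then $\int\psi\,\bar\nu\,dA=0$.*

*Proof.* For real $s$ near $-\infty$, let $\nu_s$ be the translate to $s$ of a fixed small radial bump function of integral one. We claim that $B\nu_s$ does not decay when $s$ is sufficiently negative.

Suppose that it decays along a sequence $s_k\to-\infty$. The functions $V_k(w)=(B\nu_{s_k})(w+s_k)$ have bounded norms, and Lemma 4.1 gives $N(V_k,x)\le Ce^{\gamma x}$. A limit $V$ therefore satisfies $|V(x)|\le C\min(1,e^{\gamma x})$ on $\mathbb R$. Apply (4.1) and (4.2) to $g=e^{-\sigma_jw-\epsilon w^2}$, and let $\epsilon\to0$. Since $0<\operatorname{Re}\sigma_j<\gamma$, dominated convergence gives
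$$1=m(\sigma_j)\int e^{-\sigma_jx}\overline{V(x)}\,dx=0.$$
This contradiction proves the claim.

Take $L$ to contain the given compact set and the support of one such $\nu_s$. The subspace $Z=\{\nu\in L^2(L):B\nu\text{ decays}\}$ is proper, and it is closed by Lemma 4.1. Let $\psi\ne0$ be orthogonal to $Z$. Since $Z$ contains every $\nu$ orthogonal to $H|_L$, the function $\psi$ lies in the closure of $H|_L$, and so it is holomorphic. ∎

**Proof of Theorem 1.6.** A nonzero member $u$ of the Bergman span of $W_\theta$ represents a functional $\ell$. In the coordinates $(w,z_2)$, this functional is a nonzero combination of derivatives at finitely many distinct points of $\Sigma\times(\mathbb C\setminus\{0\})$. All such functionals are parametrized by countably many finite dimensional manifolds that do not depend on $\theta$.

Put $\ell_j(g)=\ell(e^{-w}g(w)z_2^j)$, and let $U_j(\theta,\ell)$ be the holomorphic function that represents $\ell_j$ for the weight $\lambda_j$ of $W_\theta$. It depends smoothly on $\theta$ and $\ell$, and it is the $j$-th coefficient of $u$. Infinitely many of the $U_j$ are nonzero. Indeed, for any $j_0$, combinations of the functions $w^kz_2^j$ with $k\ge0$ and $j\ge j_0$ interpolate arbitrary jets at the nodes.

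Let $\mathcal F$ be a compact subset of one of the parameter manifolds, and let $d$ be the real dimension of that manifold. Define
$$\mathcal B=\{\theta\in\Theta:\text{ for some }\ell\in\mathcal F,\text{ every }U_j(\theta,\ell)\text{ decays}\}.$$
If $u\in L^p$, then all its coefficients decay. By Baire's theorem, it is therefore enough to prove that $\mathcal B$ is nowhere dense. Functions that are nowhere real analytic in $\Delta$ are dense in $\Theta$. Let $\theta_0$ be one of them. We shall show that $\theta_0$ is not an interior point of $\overline{\mathcal B}$.

Put $\tau=t_++\theta_0$. The weights of $W_\theta$ exceed those of $W_{\theta_0}$ by
$$\eta_j(\theta)=\pi\int_\tau^{\tau+\theta-\theta_0}e^{(j+1)t}\,dt,$$
which is supported in $\overline\Delta$. Apply Lemma 4.2 on $W_{\theta_0}$ to obtain $L_j$ and $\psi_j$, where $L_j$ contains $\overline\Delta$ and the $w$-coordinates of the nodes of all $\ell$ near $\mathcal F$. Choose $\nu_{\ell,j}\in C_0^\infty(L_j)$ representing $\ell_j$ on the holomorphic functions in $L_j$. With $B$ the operator (4.1) for $W_{\theta_0}$, we have
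$$U_j(\theta,\ell)=B\big(\nu_{\ell,j}-\eta_j(\theta)U_j(\theta,\ell)\big).$$
Hence, if $U_j(\theta,\ell)$ decays, then
$$F_j(\theta,\ell):=\ell_j(\psi_j)-\int_\Delta\psi_j\,\overline{U_j(\theta,\ell)}\,\eta_j(\theta)\,dA=0.\tag{4.4}$$

Fix $\ell\in\mathcal F$, and choose $d+1$ indices $j$ for which $U_j=U_j(\theta_0,\ell)\not\equiv0$. The derivative of $F_j$ with respect to $\theta$ at $(\theta_0,\ell)$ is
$$\dot\theta\longmapsto-\pi\int_\Delta\psi_j\,\overline{U_j}\,e^{(j+1)\tau}\,\dot\theta\,dA.$$
The $d+1$ functions $\psi_j\overline{U_j}e^{(j+1)\tau}$ are linearly independent over $\mathbb C$ on $\Delta$. Otherwise $e^\tau$ would satisfy a nontrivial polynomial equation with real analytic coefficients on $\Delta$. For such an equation of least degree, $e^\tau$ is a simple root at some point. The implicit function theorem would then make $\tau$ real analytic near that point, contrary to the choice of $\theta_0$. It follows that the derivative of $(F_j)$ in $\theta$ has real rank at least $d+1$.

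By compactness, we can now find a finite dimensional space $\mathcal V$ of directions $\dot\theta$, finitely many compact sets $\mathcal F_i$ covering $\mathcal F$, and maps $F^{(i)}$ into $\mathbb R^{d+1}$, with the following properties. Each $F^{(i)}$ consists of real linear combinations of the real and imaginary parts of the $F_j$. Its restriction to the set where $\theta\in\theta_0+\mathcal V$ is a submersion near $\{\theta_0\}\times\mathcal F_i$.

The zero set of this restriction has dimension $\dim\mathcal V+d-(d+1)$, so its projection to $\theta_0+\mathcal V$ has measure zero near $\theta_0$. The set
$$\{\theta:F^{(i)}(\theta,\ell)=0\text{ for some }i\text{ and some }\ell\in\mathcal F_i\}$$
is therefore not a neighborhood of $\theta_0$. It is closed, and it contains $\mathcal B$ by (4.4). Thus $\mathcal B$ is nowhere dense.

We conclude that, for $\theta$ outside a meager set, the Bergman span of $W_\theta$ contains no nonzero function in $L^p$. The statement about mappings follows from the criterion (2.3). ∎
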